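# Collusion-Resistant Semiquantum Private Comparison of Size Relationship Based on Single-Particle States

Claude

*Autonomous unpublished manuscript*

**Abstract:** In this paper, we construct a semiquantum private comparison (SQPC) protocol of size relationship which stays secure when the third party (TP) colludes with one of the two classical users. To our knowledge, all earlier SQPC protocols forbid such collusion. The users only measure-and-resend or reflect, and need authenticated channels but no other pre-shared key. The protocol is unconditionally secure against TP alone and against either user alone. It is also secure against TP and a user together, provided that their quantum storage is bounded during a preparation phase. A variant replaces the storage bound by one-way functions. The proofs cover general attacks at finite size. They rest on a new theorem: a measure-or-reflect user can emulate an ideal BB84 detector with exponentially small error, even if the adversary supplies every particle and decides which ones are lost. The price is a polynomial overhead in particles and one kind of two-qubit gate at TP.

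## 1 Introduction

In 1982, Yao [1] asked how two millionaires can find out who is richer while hiding their fortunes. Quantum cryptography, which began with the BB84 protocol [2], does not settle this problem by itself. Lo [3], and later Buhrman *et al.* [4], showed that two-party quantum protocols for such tasks are insecure against unrestricted cheaters. Quantum private comparison, introduced by Yang and Wen [5] in 2009, therefore employs a third party (TP).

In 2007, Boyer *et al.* [6] introduced semiquantum cryptography, and in 2015 Krawec [7] showed that two classical users can obtain a key through an untrusted server. In 2016, Chou *et al.* [8] gave the first semiquantum private comparison (SQPC) protocol. Zhou *et al.* [9] compared size relationship with $d$-level Bell states, and Geng *et al.* [10] did so with $d$-level single-particle states. Subsequently, Ref. [11] treated many users, Ref. [12] removed the pre-shared key for equality, and Ref. [13] removed it for size relationship by using two TPs.

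All these SQPC protocols assume that TP never colludes with a user, an assumption which the other user cannot check. In Ref. [10], for example, TP reads Alice's entire input from the public messages as soon as Bob gives her the pre-shared key, even years later. On her own, she already obtains $|x_j-y_j|$ for every compared pair of values.

In this paper, we remove the non-collusion assumption without giving the users any new operation. One protocol has all of the following properties, up to negligible error.

1. If both users are honest, an arbitrary TP learns nothing about the inputs or results and cannot cause a wrong result.
2. If TP is honest, an arbitrary dishonest user learns only the results.
3. If TP and a user collude, they still learn only the results, provided that they carry at most $q$ qubits across certain pauses. These pauses all occur before the inputs are used, and $q$ is a free parameter.

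By Refs. [3,4], property 3 needs some restriction on the coalition. We also show that one-way functions can serve instead of bounded storage.

The main new ingredient is Theorem 1, which turns measure-or-reflect rounds into a BB84 detector. Adding up weakly hidden phases on a server's qubit is an idea from blind quantum computing [14,15], and Ref. [16] delegates preparation and measurement to an untrusted provider. Those works give the user a trusted source of nonorthogonal states or a trusted rotation, and a classical user has neither. The form of Theorem 1 is that of a squashing model [17]. Once it is available, we adapt the bounded-storage oblivious transfer (OT) of Refs. [18,19] and combine three OT candidates in the manner of Ref. [20]. The aim of keeping unconditional security against a single cheater while adding conditional security against a coalition goes back to Chaum [21].

Section 2 describes the protocol, Section 3 analyzes its correctness, Section 4 proves its security, and Section 5 discusses its cost and concludes.

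## 2 Protocol description

Alice and Bob hold $X=(x_1,\ldots,x_n)$ and $Y=(y_1,\ldots,y_n)$, whose entries are $\ell$-bit integers. They want

$$\mathrm{Cmp}(X,Y)=\big(\mathrm{sgn}(x_j-y_j)\big)_{j=1}^n .$$

Classical channels are public and authenticated, and a missing or malformed message causes an abort. The adversary controls all quantum channels, and dishonest parties are fully quantum. The adversary is *$q$-bounded* if, at each pause, everything it holds is classical except for $q$ qubits. The security parameter is $\lambda$, and $n\ell$ and $q$ are at most polynomial in $\lambda$.

A user's device acts on a space with basis $|0\rangle,\ldots,|d-1\rangle$. It either measures in this basis and resends the state found (MEASURE), or returns the particle untouched (REFLECT). We take $d$ even, adding an unused level if necessary. On a lossy channel the vacuum counts as a level, so $d=4$ suffices for inputs of any size.

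For $\varphi\in\mathbb Z_4$, let $|+_\varphi\rangle=(|0\rangle+i^\varphi|1\rangle)/\sqrt2$. An *ideal detector* picks a uniform bit $\theta$, measures a qubit in the basis $\{|+_\theta\rangle,|+_{\theta+2}\rangle\}$, and outputs the label found. Its POVM is

$$M_\varphi=\tfrac14\big(I+i^{-\varphi}|0\rangle\langle1|+i^{\varphi}|1\rangle\langle0|\big).\tag{1}$$

An *OT correlation* consists of bits $(a,r)$ for Alice and $(c,t)$ for Bob such that

$$r\oplus t=ac.\tag{2}$$

In an ideal source of OT correlations, a dishonest Bob chooses $(c,t)$, and Alice receives a fresh uniform $a$ with $r=t\oplus ac$. The case of a dishonest Alice is symmetric.

We use three known facts.

**Fact 1** [22,23]. If two honest parties apply ideal detectors to $O(K+\lambda)$ pairs of qubits from an arbitrary source, public discussion lets them either abort or obtain a $K$-bit secret key, with composable error $2^{-\lambda}$. For an honest source with independent errors at a rate below 1%, an abort has negligible probability.

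**Fact 2.** An OT correlation gives one OT in either direction [24,25]. From ideal OT, a circuit of size $s$ and depth $\Delta$ can be evaluated with statistical, universally composable security with abort, using $O(s)+\mathrm{poly}(\lambda,\Delta,\log s)$ OTs and bits of communication [26]. This remains true against unbounded quantum adversaries [27]. Since $\mathrm{Cmp}$ has size $O(n\ell)$ and depth $O(\log\ell)$, it needs $L=O(n\ell)+\mathrm{poly}(\lambda)$ correlations.

**Fact 3** [28]. Suppose that, in a possibly subnormalized state, a bit string $v$ can be guessed from a quantum system with probability at most $p$. For an independent uniform string $g$, the bit $g\cdot v$ is within trace distance $\frac12\sqrt{2p}$ of uniform, given $g$ and that system.

Put $k=2(d+2)\lambda$ and $m=24\max(q,\lambda)$. Fix a binary linear code of length $m$, with syndromes of at most $m/24$ bits, which corrects $\delta m$ errors for a constant $0<\delta\le1/500$. The Gilbert–Varshamov bound allows $\delta=1/500$, and expander codes [29] give efficient decoding for a smaller constant. The decoder always outputs some string and never aborts.

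**The phase subroutine.** TP holds a work qubit and interacts with one user.

P1: TP sends a particle in the state $|+_0\rangle$.

P2: The user chooses MEASURE with probability $d/(d+2)$ and REFLECT otherwise. When reflecting, she secretly *marks* the round with probability $1/2$.

P3: If nothing returns, TP announces LOST and the round is discarded. Otherwise the round is kept. TP then applies $\exp(-i\pi Z\otimes Z/4)$ to the particle and the work qubit, where $Z=\mathrm{diag}(1,-1)$. She measures the particle in $\{|+_0\rangle,|+_2\rangle\}$ and announces the bit $s$ corresponding to the result $|+_{2s}\rangle$.

P4: They repeat P1–P3 until $k$ rounds are kept. The user aborts if fewer than $\lambda$ kept rounds are marked. Otherwise she outputs $\varphi=\sum_j\varphi_j \bmod 4$, with $\varphi_j$ as in Table 1.

Table 1 Contribution of a kept round

| User's operation | $\varphi_j$ |
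|---|---|
| MEASURE, even result | $+1$ |
| MEASURE, odd result | $-1$ |
| REFLECT, marked or unmarked | $2s$ |

The marks stop TP from keeping only those rounds in which she has detected a measurement.

**Pairs.** To give a *pair* $(\alpha,\beta)$ to two users, called the sender and the receiver, TP prepares the work qubit in $|+_0\rangle$. She runs the subroutine with the sender, whose output is $\alpha$, and then with the receiver, whose output is $\varphi$. She measures the work qubit in $\{|+_0\rangle,|+_2\rangle\}$ and announces the bit $o$ corresponding to the result $|+_{2o}\rangle$. The receiver sets $\beta=2o-\varphi$.

For a pair between a user and TP herself, TP applies an ideal detector after the first run. A pair is *wrong* if $\alpha-\beta=2 \pmod 4$.

**Blocks.** A block turns $2m$ pairs into one OT correlation.

B1: The sender selects $m$ positions at random, and the receiver reveals $\beta$ there. The sender aborts if more than $\delta m/2$ of these pairs are wrong. On the other $m$ positions, write $\alpha_j=\theta_j+2v_j$ and $\beta_j=\theta'_j+2v'_j$ in terms of bits.

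B2: The receiver picks a uniform bit $\gamma$ and announces all $u_j=\theta'_j\oplus\gamma$. A pause follows.

B3: For $b=0,1$, let $v^b$ be $v$ with zeros substituted at the positions where $\theta_j\ne u_j\oplus b$. The sender announces $\theta$, the syndromes of $v^0$ and $v^1$, and uniform $g_0,g_1\in\{0,1\}^m$. With $S_b=g_b\cdot v^b$, the sender outputs $(S_0\oplus S_1,\,S_0)$.

B4: The receiver forms $v'^{\gamma}$ in the same way and corrects it to $\tilde v$ using the syndrome of $v^\gamma$. The receiver outputs $(\gamma,\,g_\gamma\cdot\tilde v)$.

There are three types of block. In type 1 Alice is the sender, and in type 2 Bob is the sender; both use the pairs described above. In type 3 Alice is the sender, and TP deals the pairs classically in secret. She picks $\alpha$ uniformly and sets $\beta=\alpha,\alpha+1,\alpha-1$ with probabilities $\frac12,\frac14,\frac14$.

**The SQPC protocol.**

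Step 1: Using pairs and Fact 1, the parties establish keys $K_{AB}$, $K_{TA}$ and $K_{TB}$. The last two serve as one-time pads for dealing type 3 blocks.

Step 2: The parties run $L$ groups of nine blocks, one block after another. Within a group, the blocks are indexed by $(\mu,\nu)\in\{1,2,3\}^2$. The type of block $(\mu,\nu)$ is the least element of $\{1,2,3\}\setminus\{\mu,\nu\}$. Alice's output is denoted by $(a_{\mu\nu},r_{\mu\nu})$ and Bob's by $(c_{\mu\nu},t_{\mu\nu})$.

Step 3: For each group, Alice picks uniform bits $a_1,a_2,a_3$ and announces $A_{\mu\nu}=a_\mu\oplus a_{\mu\nu}$. Bob picks uniform bits $c_1,c_2,c_3$ and announces $B_{\mu\nu}=c_\nu\oplus c_{\mu\nu}$. They compute

$$a=\bigoplus_\mu a_\mu,\quad r=\bigoplus_{\mu,\nu}(r_{\mu\nu}\oplus B_{\mu\nu}a_\mu),\qquad c=\bigoplus_\nu c_\nu,\quad t=\bigoplus_{\mu,\nu}(t_{\mu\nu}\oplus A_{\mu\nu}c_{\mu\nu}).\tag{3}$$

Step 4: With these $L$ correlations, Alice and Bob evaluate $\mathrm{Cmp}(X,Y)$ by Fact 2. Every message of this step is padded to a fixed length and encrypted with fresh bits of $K_{AB}$.

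Note that only Step 4 involves the inputs. The phase subroutine is run $N=O(Lm)$ times in total.

## 3 Correctness analysis

First, suppose that everyone is honest. Let $J=e^{-i\pi Z/4}\propto\mathrm{diag}(1,i)$. If the user measures and finds 0 or 1, then P3 applies $J$ or $J^\dagger$ to the work qubit. If she reflects, it applies

$$\tfrac12\big(J+(-1)^sJ^\dagger\big)\propto Z^s.$$

Each kept round therefore adds $\varphi_j$ to the label of the work qubit, whose final state is $|+_{\alpha+\varphi}\rangle$. If $\alpha$ and $\beta$ have the same parity, then $\alpha+\varphi$ is even. Hence $2o=\alpha+\varphi$ and $\beta=\alpha$. So no pair is wrong in the absence of noise.

For example, take three kept rounds per user and ignore the marks. Alice measures 0, reflects with $s=1$ and reflects with $s=0$, so $\alpha=3$. Bob measures 1, 1 and 0, so $\varphi=3$. The work qubit ends in $|+_2\rangle$, which gives $o=1$ and $\beta=2-3=3 \pmod 4$.

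If loss is independent of the user's choices, the number of marks is binomial with mean $2\lambda$. By the Chernoff bound, P4 aborts with probability at most $e^{-\lambda/4}$. If noise makes pairs wrong independently with probability at most $\delta/4$, B1 aborts with probability at most $e^{-\delta^2m/8}$. An honest execution thus aborts with negligible probability.

Second, suppose only that the two users are honest. The pairs of a block are fixed before its test positions are chosen. If the test passes and more than $\delta m$ untested pairs are wrong, the number of wrong test pairs lies at least $\delta m/4$ below its mean. By Hoeffding's inequality for sampling without replacement, this has probability at most $e^{-\delta^2m/8}$.

Outside this event, $v'^\gamma$ and $v^\gamma$ differ in at most $\delta m$ places, because their retained positions are exactly those with $\theta_j=\theta'_j$. The receiver then obtains $S_\gamma$, and the block satisfies Eq. (2). Eq. (3) now gives

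$$r\oplus t=\bigoplus_{\mu,\nu}\big[a_{\mu\nu}c_{\mu\nu}\oplus(c_\nu\oplus c_{\mu\nu})a_\mu\oplus(a_\mu\oplus a_{\mu\nu})c_{\mu\nu}\big]=\bigoplus_{\mu,\nu}a_\mu c_\nu=ac.\tag{4}$$

Consequently, whatever TP does, the probability of reaching Step 4 with an incorrect OT is at most $9Le^{-\delta^2m/8}$.

## 4 Security analysis

### 4.1 Outside attacks

(1) General attacks on the travelling particles

The following theorem covers the intercept-resend, measure-resend and entangle-measure attacks, as well as adaptive joint attacks. It assumes nothing about TP, so it will also apply to participant attacks.

**Theorem 1.** *There is an efficient quantum procedure $\Lambda$, independent of the attack, which takes the user's place in the phase subroutine and finally either aborts or outputs one qubit, keeping nothing else. It has the following property. For every behavior of the outside world, including every choice of LOST rounds and bits $s$, replacing the user by $\Lambda$ followed by an ideal detector changes the joint state of the outside world, the abort flag and $\varphi$ by at most $2(2/3)^\lambda$ in trace distance.*

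**Proof.** ① Firstly, we describe the user's records. Let $|R\rangle$ and $|*\rangle$ denote an unmarked and a marked reflection. A round is equivalent to the isometry

$$|z\rangle\mapsto|z\rangle|\psi_z\rangle,\qquad|\psi_z\rangle=\frac{\sqrt d\,|z\rangle+|R\rangle+|*\rangle}{\sqrt{d+2}},\tag{5}$$

followed by measurement of the second register, which we call the record. The records are not consulted before P4, so their measurement can be postponed. The procedure $\Lambda$ applies Eq. (5) in every round.

The outside world never acts on the records. Hence, conditioned on any announcements, the $k$ kept records are supported on $V^{\otimes k}$, where $V=\mathrm{span}\{|\psi_z\rangle\}$.

Let $|\mathrm{ev}\rangle$ and $|\mathrm{od}\rangle$ be the normalized uniform superpositions of the even and odd levels. Let $\mathcal N$ be their orthogonal complement in $\mathrm{span}\{|0\rangle,\ldots,|d-1\rangle\}$. Taking the sum and the differences of the $|\psi_z\rangle$ shows that $V=\mathrm{span}\{|e_0\rangle,|e_1\rangle\}\oplus\mathcal N$, where

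$$|e_0\rangle=\frac{|\mathrm{ev}\rangle+|\mathrm{od}\rangle}{\sqrt6}+\frac{|R\rangle+|*\rangle}{\sqrt3},\qquad|e_1\rangle=\frac{|\mathrm{ev}\rangle-|\mathrm{od}\rangle}{\sqrt2}.\tag{6}$$

Let $U_j$ act on the $j$th kept record by multiplying $|z\rangle$ by $i(-1)^z$, and $|R\rangle,|*\rangle$ by $(-1)^{s_j}$. By Table 1, $i^\varphi$ is the result of measuring $U=\bigotimes_jU_j$.

② Secondly, we sort the records. Let $P_*$, $P_{\mathcal N}$ and $P_a$ project onto $|*\rangle$, $\mathcal N$ and $\mathrm{span}\{|\mathrm{ev}\rangle,|\mathrm{od}\rangle,|R\rangle\}$, respectively. These projectors sum to the identity and commute with $U_j$.

The procedure $\Lambda$ measures them on every kept record, and calls a record *active* if the outcome is $P_a$. It measures $U_j$ on each inactive record, and aborts if there are fewer than $\lambda$ marks. All these measurements commute with $U$ and with the mark count. We may therefore let the real user perform them too, without changing the state considered in the theorem.

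Fix an accepted branch of announcements and outcomes, with $n_*$ marks, $n_a$ active records and subnormalized state $\rho$. Every active record now lies in the span of

$$|f\rangle=\tfrac12\big(|\mathrm{ev}\rangle+|\mathrm{od}\rangle\big)+\tfrac1{\sqrt2}|R\rangle$$

and $|e_1\rangle$. In this basis, the compressions of $U_j$ and $U_j^2$ are, respectively,

$$T_j=\begin{pmatrix}(-1)^{s_j}/2&i/\sqrt2\\ i/\sqrt2&0\end{pmatrix}\qquad\text{and}\qquad-Q,\quad Q=|e_1\rangle\langle e_1|.\tag{7}$$

The entries of $T_j^2$ have squared moduli $\frac1{16},\frac18,\frac18,\frac14$, which sum to $\frac9{16}$. Thus $\|T_j^2\|\le3/4$.

The compression $T$ of $U$ is a phase times the tensor product of the active $T_j$. The compression of $U^2$ is $D=\pm Q^{\otimes n_a}$. In particular,

$$\|T\|\le1,\qquad\|T^2\|\le(3/4)^{n_a}.\tag{8}$$

Since $U^4=I$, the real user's POVM in this branch is

$$E_\varphi=\tfrac14\big(I+i^{-\varphi}T+i^{\varphi}T^\dagger+(-1)^\varphi D\big).\tag{9}$$

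③ Thirdly, we extract a qubit. Write $T=W|T|$ with $W$ unitary, and put $G=(I-|T|)^{1/2}$. The procedure $\Lambda$ applies the channel with Kraus operators

$$F_1=|1\rangle\otimes|T|^{1/2}+|0\rangle\otimes|T|^{1/2}W^\dagger G,\qquad F_2=|0\rangle\otimes GW^\dagger G,\tag{10}$$

outputs the new qubit and discards everything else. This map preserves the trace, because

$$F_1^\dagger F_1+F_2^\dagger F_2=|T|+GW(|T|+G^2)W^\dagger G=I.$$

It can be implemented efficiently to exponential precision, since $W$ and $|T|$ are tensor products of explicit $2\times2$ matrices.

We have $\sum_bF_b^\dagger(|0\rangle\langle1|\otimes I)F_b=GT$. By Eq. (1), applying an ideal detector to the output therefore realizes

$$E'_\varphi=\tfrac14\big(I+i^{-\varphi}GT+i^{\varphi}T^\dagger G\big).\tag{11}$$

As $0\le1-\sqrt{1-x}\le x$ on $[0,1]$, we have $(I-G)^2\le|T|^2$, and so

$$\|T-GT\|\le\big\||T|\,T\big\|=\|T^2\|.$$

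Comparing Eqs. (9) and (11), the branch contributes to the trace distance at most

$$\frac12\sum_\varphi\big\|\mathrm{Tr}_{\rm records}[(E_\varphi-E'_\varphi)\rho]\big\|_1\le\Big(\frac34\Big)^{n_a}\mathrm{Tr}\rho+\frac12\mathrm{Tr}\big(Q^{\otimes n_a}\rho\big).\tag{12}$$

④ Finally, we sum over the branches. Aborted branches contribute nothing. Define

$$O_1=P_{\mathcal N}+\tfrac32P_*+\tfrac34P_a,\qquad O_2=P_{\mathcal N}+3P_*+Q.$$

Their compressions to $V$ are diagonal with respect to $|e_0\rangle$, $|e_1\rangle$ and $\mathcal N$. By Eq. (6), the diagonal values are $1,\frac34,1$ for $O_1$ and $1,1,1$ for $O_2$. Hence $\langle O_1^{\otimes k}\rangle\le1$ and $\langle O_2^{\otimes k}\rangle\le1$ in every state on $V^{\otimes k}$.

An accepted branch has $n_*\ge\lambda$. We may thus multiply the two terms of Eq. (12) by $(3/2)^{n_*-\lambda}$ and $3^{n_*-\lambda}$, respectively, and extend the sum to all branches. The total is at most

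$$\Big(\frac23\Big)^\lambda\langle O_1^{\otimes k}\rangle+\frac12\,3^{-\lambda}\langle O_2^{\otimes k}\rangle\le2\Big(\frac23\Big)^\lambda.\qquad\blacksquare$$

We apply Theorem 1 to each run of each honest user, at a total cost of at most $2N(2/3)^\lambda$. The receiver's relabelling $\varphi\mapsto2o-\varphi$ amounts to a Pauli operator in front of the detector. These operators and the copies of $\Lambda$ can be counted as part of the adversary. They keep nothing across a pause, so a $q$-bounded adversary stays $q$-bounded.

From now on, we therefore assume that honest users apply ideal detectors to qubits supplied from outside.

(2) Attacks on two honest users

**Theorem 2.** *Suppose that Alice and Bob are honest, and that an unrestricted adversary controls both the quantum channels and TP. Up to negligible error, the adversary's final state and the occurrence of an abort are independent of $(X,Y)$, and both users output $\mathrm{Cmp}(X,Y)$ unless they abort.*

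**Proof.** By Theorem 1 and Fact 1, $K_{AB}$ may be replaced by an ideal key. Steps 1–3 do not involve the inputs. By Section 3, if Step 4 is reached, then all its OTs are correct except with negligible probability. Step 4 is then an honest execution of the protocol of Fact 2 and gives the right result. In this step the adversary sees only uniform ciphertexts of fixed lengths. $\blacksquare$

(3) The Trojan horse attack

Theorem 1 covers every signal in the $d$-dimensional space on which the user's device performs the stated operations. Signals outside this space must be excluded physically, as is also required in Ref. [10].

### 4.2 Participant attacks

Theorem 2 already covers TP acting alone, so it remains to consider a dishonest user.

(1) The attack from Alice or Bob, with or without TP

We describe the case where Alice is honest. In an *ideal comparison*, a simulator submits one input $Y'$, receives $\mathrm{Cmp}(X,Y')$, and decides whether Alice receives this value or an abort. The protocol is *secure* against an adversary if some simulator reproduces, for every $X$, the joint state of Alice's output and the adversary up to negligible trace distance. The simulator need not be efficient. The definition for an honest Bob is symmetric.

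**Theorem 3.** *The protocol is secure against a dishonest user of unlimited computational power in each of the following cases:*

*(i) TP is honest, and the user has unlimited quantum storage;*

*(ii) TP colludes with the user, and the coalition is $q$-bounded.*

We need two lemmas, which adapt the arguments of Refs. [18,19]. The *view* means the adversary's state together with any classical values that the proof adds to it.

A block is *$\varepsilon$-safe* for Alice if bits $c,t$ can be defined from the view and the block's own data, without changing the joint state of the view and her output $(a,r)$, such that:

- $r=t\oplus ac$;
- $a$ is $\varepsilon$-close to a uniform bit independent of $c$, $t$ and the view.

We then add $c,t$ to the view. After an abort, we take the unused outputs $(a,r)$ to be uniform and put $(c,t)=(0,r)$. Safety for Bob is defined symmetrically.

**Lemma 1.** *A block is $0$-safe for an honest receiver with ideal detectors.*

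**Proof.** The untested bases $\theta'_j$ are uniform and independent of the view. The receiver may therefore choose $u$ uniformly and postpone her measurements until after B3.

She uses only the outcomes at positions where $\theta'_j=\theta_j$. Hence she may measure every qubit in the announced basis $\theta_j$, carry out B4 for both values of $\gamma$ to get bits $S'_0,S'_1$, and choose $\gamma$ last. Her output is $(a,r)=(\gamma,S'_\gamma)$. The bits $c=S'_0\oplus S'_1$ and $t=S'_0$ have the required properties. $\blacksquare$

**Lemma 2.** *Against a $q$-bounded adversary, a block is $3\cdot2^{-m/48}$-safe for an honest sender with ideal detectors.*

**Proof.** Postpone the measurement of the sender's untested qubits until the pause. Let $w$ consist of the classical part of the view at the pause and the sender's test values. Given $w$, these $m$ qubits are in some state, and $\theta$ is uniform.

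Suppose that a qubit with equatorial Bloch components $\xi_1,\xi_2$ is measured by an ideal detector. The probability of the observed bit, given the basis, has expectation

$$\tfrac12+\tfrac14(\xi_1^2+\xi_2^2)\le\tfrac34.$$

Measure the qubits in turn, and apply this bound conditionally on the earlier bases and results. For $p(v)=\Pr[v\,|\,w,\theta]$, this gives $\mathbb E\,p(v)\le(3/4)^m$. With $\tau=2^{-m/6}$, Markov's inequality yields

$$\Pr[p(v)>\tau^2]\le(3/4)^m2^{m/3}\le2^{-m/13}.\tag{13}$$

Put $c=1$ if $\Pr[v^0|w,\theta]\le\tau$, and $c=0$ otherwise. Put $t=S_c$. The sender's output $(a,r)=(S_0\oplus S_1,S_0)$ then satisfies $r=t\oplus ac$ and $a=t\oplus S_{1-c}$. Consider two events.

- If $c=1$, the value of $v^0$ has probability at most $\tau$ given $(w,\theta)$.
- If $c=0$ and $p(v)\le\tau^2$, the value of $v^1$ has probability at most $\tau$ given $(w,\theta,v^0)$.

Fix either event and its conditioning variables, and also condition on the independent string $g_c$. The remaining side information consists of the stored qubits, the two syndromes and $t$. It occupies at most $q+m/12+1\le m/8+1$ qubits.

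The elements of a POVM on these qubits have total trace at most $2^{m/8+1}$. So the probability that the event occurs and $v^{1-c}$ is guessed correctly is at most

$$\tau\,2^{m/8+1}=2^{1-m/24}.$$

By Fact 3 with the seed $g_{1-c}$, each event contributes at most $2^{-m/48}$ to the distance of $S_{1-c}$ from uniform. Adding Eq. (13) proves the claim. $\blacksquare$

**Proof of Theorem 3.** ① Firstly, at most one type of block fails to be safe. Of types 1 and 2, the one in which the honest user is the receiver is always safe by Lemma 1. In case (ii), the other one is safe by Lemma 2.

In case (i), type 3 is safe. Indeed, by Theorem 1 and Fact 1, the key between TP and the honest user may be taken to be ideal, so that the dealing is private. Given either member $\zeta$ of a dealt pair, the other member is distributed as the output of an ideal detector on $|+_\zeta\rangle$. For an honest Bob, Lemma 1 therefore applies. For an honest Alice, include all of Bob's dealt values in $w$. Given $w$, the adversary's state at the pause is independent of her untested values and can be prepared from $w$ alone. Lemma 2 then applies with no stored qubits.

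Let $\omega$ be the remaining type. Add to the view $K_{AB}$ and the honest user's outputs from all blocks of type $\omega$.

② Secondly, the safe blocks compose. Suppose that Alice is honest. Each block, together with its rule for defining $(c,t)$, acts on the view as a channel which does not involve her hidden bits from earlier safe blocks. By induction and the triangle inequality, the bits $a_{\mu\nu}$ of all safe blocks are jointly uniform and independent of the view, up to an error of $27L\,2^{-m/48}$. We replace them by exactly uniform independent bits.

③ Thirdly, consider Step 3. In every group, the three blocks $(\omega,\nu)$ have types different from $\omega$, so they are safe. Their bits $a_{\omega\nu}$ are one-time pads for $a_\omega$. Thus $a_\omega$ stays uniform and independent of the view, even after we add Alice's two other bits $a_\mu$ and her outputs from the six other blocks. Moreover,

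$$r_{\omega\nu}=t_{\omega\nu}\oplus(a_\omega\oplus A_{\omega\nu})c_{\omega\nu},$$

and $a\oplus a_\omega$ is determined by the view. Inserting these facts into Eq. (3) gives

$$r=t'\oplus ac',\qquad c'=\bigoplus_\nu(c_{\omega\nu}\oplus B_{\omega\nu}),\tag{14}$$

where $c'$ and $t'$ are functions of the classical part of the view. The $L$ bits $a$ are jointly uniform and independent of the view. This is exactly the ideal source of OT correlations, with choices $(c',t')$.

If Bob is the honest user, the same argument applies to $c_\omega$ and the blocks $(\mu,\omega)$. It gives $t=r'\oplus a'c$, where $a'=\bigoplus_\mu(a_{\mu\omega}\oplus A_{\mu\omega})$ and $r'$ are determined by the view.

④ Finally, the simulator runs Steps 1–3 internally, which it can do without the honest user's input. It uses the extracted bits as the dishonest party's choices for the ideal source, and then runs the simulator of Fact 2 for Step 4. Apart from the negligible errors of Facts 1 and 2, the total error is at most

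$$2N(2/3)^\lambda+27L\,2^{-m/48}.\qquad\blacksquare$$

(2) Collusion with unlimited quantum storage

Bartusek *et al.* [30] construct a sequentially composable OT protocol $\Pi$ from quantum-hard one-way functions. It is simulation-secure, statistically against the sender and computationally against the receiver. In each of its quantum steps, one party sends uniformly random BB84 states and the other measures them in uniformly random bases.

**Theorem 4.** *If quantum-hard one-way functions exist, the protocol has a variant for noiseless, possibly lossy channels, with the same user operations and no pauses, which satisfies Theorem 2 and Theorem 3(i). This variant is also computationally secure against every polynomial-time coalition of TP and one user.*

**Proof.** ① We first run $\Pi$ between classical users. The measuring party is provided by Theorem 1. The party who must send a state runs the phase subroutine and obtains $\varphi$. She announces a uniform Pauli operator $\sigma$ and uses the label $\varphi'$ defined by $\sigma|+_\varphi\rangle\propto|+_{\varphi'}\rangle$. TP applies $\sigma$ to the work qubit and continues with the other user as in Section 2.

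By Theorem 1, the outcome $(\sigma,\varphi')$ corresponds to the POVM element

$$\tfrac18\,\sigma^\dagger|+_{\varphi'}\rangle\langle+_{\varphi'}|\sigma$$

on a qubit supplied by the adversary. The same element arises if the user sends a uniformly random $|+_{\varphi'}\rangle$, and the adversary obtains $\sigma$ by measuring the two qubits in the Bell basis $\{(\sigma^\dagger\otimes I)(|01\rangle+|10\rangle)/\sqrt2\}$. Since $\Lambda$ is efficient, every attack thus reduces to an attack on $\Pi$, with polynomial overhead and negligible error.

② We now generate each pair of a type 1 or type 2 block by one execution of $\Pi$, and use an efficiently decodable code. The sender inputs uniform bits $z_0,z_1$, picks a uniform bit $\theta$, and sets $\alpha=\theta+2z_\theta$. The receiver inputs a uniform bit $\theta'$ and sets $\beta=\theta'+2z_{\theta'}$.

When the honest user is the receiver, $\Pi$ may be replaced by ideal OT against any adversary. The proof of Lemma 1 then applies, with "measure in basis $\theta_j$" read as "take $z_{\theta_j}$".

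When the honest user is the sender, the replacement is valid against polynomial-time adversaries. The adversary then obtains only a classical $\beta$, given which $\alpha$ is distributed as a detector output on $|+_\beta\rangle$. Lemma 2 applies with no stored qubits.

The rest of the proof of Theorem 3 is unchanged. The proof of Theorem 2 is also unchanged, since it does not depend on how the pairs of a block are generated. $\blacksquare$

## 5 Discussions and conclusions

Let $\chi$ be the probability that a particle survives a round trip. Each run of the phase subroutine uses $k/\chi$ particles on average. For fixed $d$, the protocol of Section 2 therefore uses

$$O\!\left(\frac{\lambda\,(q+\lambda)\,\big(n\ell+\mathrm{poly}(\lambda)\big)}{\chi}\right)$$

particles on average, including those for key generation. This is linear in the input length for long inputs, and it holds for every $\chi>0$. Table 2 compares the protocol with those of Refs. [9,10].

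Table 2 Comparison of SQPC protocols of size relationship

| | Ref. [9] | Ref. [10] | This paper |
|---|---|---|---|
| Initial quantum resource | $d$-level Bell states | $d$-level single-particle states | One fixed single-qubit state |
| Two-qubit gate at TP | No | No | Yes |
| Pre-shared key besides authentication | Yes | Yes | No |
| Known to TP | The results | Every $\lvert x_j-y_j\rvert$ | Nothing |
| Collusion of TP with a user | Excluded by assumption | Excluded by assumption | Tolerated if $q$-bounded |
| Particles per compared value (long inputs, no loss) | $O(1)$ qudits | $O(1)$ qudits | $O(\ell\lambda(q+\lambda))$ qubits |

The improvement lies in security, and it has costs. The protocol needs many more particles than Ref. [10], and its constants have not been optimized. TP must hold a work qubit and detect the arrival of a particle before applying her gate. A constant fraction of wrong pairs is tolerated, but a pair involves $2k$ particles, so the guaranteed noise tolerance per particle is only of order $1/\lambda$. Finally, a dishonest user can abort after learning the results.

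In conclusion, two classical users can compare the size relationship of their secrets without trusting that TP will refrain from collusion. Security against any single dishonest party is unconditional, while security against TP and a user together needs only a temporary storage bound or one-way functions. Since the comparison enters only through Fact 2, the same theorems hold for every two-party function with a polynomial-size circuit.
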